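\documentclass[12pt,reqno]{amsart}
\usepackage[a4paper,margin=30mm]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumitem,microtype}
\usepackage[hidelinks]{hyperref}
\setlist[enumerate]{leftmargin=*,itemsep=3pt,topsep=5pt}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newcommand{\OO}{\mathcal O}\newcommand{\XX}{\mathcal X}\newcommand{\MM}{\mathcal M}
\newcommand{\II}{\mathcal I}\newcommand{\VV}{\mathcal V}
\newcommand{\EE}{\mathfrak E}\newcommand{\NN}{\mathfrak N}\newcommand{\fA}{\mathfrak A}
\newcommand{\CC}{\mathbb C}\newcommand{\PP}{\mathbb P}\newcommand{\QQ}{\mathbb Q}
\newcommand{\ZZ}{\mathbb Z}\newcommand{\GG}{\mathbb G_m}\newcommand{\kk}{\Bbbk}
\newcommand{\hP}{\widehat P}\newcommand{\sT}{\mathsf T}\newcommand{\sF}{\mathsf F}
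\newcommand{\vir}{\mathrm{vir}}\newcommand{\ev}{\mathrm{ev}}
\DeclareMathOperator{\Hom}{Hom}\DeclareMathOperator{\Ext}{Ext}\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\RHom}{RHom}\DeclareMathOperator{\Pic}{Pic}\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\spc}{sp}\DeclareMathOperator{\fib}{fib}\DeclareMathOperator{\cofib}{cofib}
\DeclareMathOperator{\ord}{ord}\DeclareMathOperator{\tr}{tr}

\title[Balanced limits and the gluing formula]{Surface sheaves on the quintic.\\ Balanced limits and the gluing formula}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
We prove an unconditional gluing formula for the Donaldson--Thomas virtual cycles of two-dimensional sheaves on a quintic threefold which specializes to the union of a quartic threefold and a blowup of $\PP^3$. It holds for the Hilbert polynomial $5r\binom m2+em+\chi$ whenever $\gcd(r,e)=1$. The limits are selected by requiring the Harder--Narasimhan slopes on every joining K3 surface to lie in a fixed interval of length one. For $r=1$ and a K3 surface of Picard rank one, the formula consists of diagonal intersections on four compactified Jacobians and one term with zero boundary. This gives the conclusions of a conditional theorem of Sheshmani for every curve and point charge in the hyperplane class. For $r\ge2$ the intersection takes place on a stack of sheaves on the K3 surface. We show that in general no compactification has simple boundary objects when $r\ge2$, and none has simple sheaves on the blowup of $\PP^3$ when $\gcd(r,e)>1$.
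\end{abstract}
\maketitle
\tableofcontents

\section{Introduction}
A quintic threefold $X$ specializes to a union $B\cup_SQ$, where $B$ is a blowup of $\PP^3$, $Q$ is a quartic threefold and $S$ is a quartic K3 surface. In the picture proposed by Donaldson and Thomas \cite{DT}, sheaves on $B$ and on $Q$ define two Lagrangian cycles in a moduli space of sheaves on $S$. Their intersection number should count sheaves on $X$. We ask for which two-dimensional sheaves this picture is a theorem.

Three things are needed. The moduli space on $X$ must extend to a proper family of moduli of sheaves on expansions of $B\cup_SQ$. Each of the two pairs must have its own relative moduli space. After a joining divisor is marked, the special fiber must be the whole fiber product of the relative spaces. Sheshmani \cite[Theorem~1.2]{Sh1} derives the identities of virtual cycles from these statements, which are Hypotheses~5.3 and~14.1 of that paper. They are verified there for the structure sheaf of a hyperplane section and its twists \cite[Theorem~16.5]{Sh1}. The sequel \cite{Sh2} treats several further charges in the hyperplane class individually. We carry out the three constructions for every charge in the hyperplane class, and for every charge with coprime slope in higher multiplicity.

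The corresponding theory for quotients of a fixed bundle is due to Li and Wu \cite{LW}. For sheaves without a presentation, Gieseker and Li \cite{GL} used stability for polarizations on expanded surfaces. Kim \cite{Kim} proves valuative criteria for relative surface sheaves under assumptions discussed in \cite[\S5]{Sh1}. Kuhn \cite{Kuhn} obtains a gluing formula for surfaces fibered over a degenerating curve, by imposing stability on the fibers over the nodes. We also impose a condition on the joining divisors. Their normal bundles are trivial in Kuhn's setting. Here they are ample on one side and antiample on the other, and the proof depends on this.

\textbf{The two difficulties}. Gieseker stability on a chain is not a condition on its two halves separately \cite[\S9]{Sh1}, so it does not lead directly to a fiber product. Moreover one cannot in general make the restriction to $S$ stable, or even simple (Theorem~\ref{thm:sharp}). The boundary moduli stack is then singular and its diagonal has no Gysin map.

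\textbf{The construction}. We test stability on $B$ alone. At each join we require the Harder--Narasimhan slopes to lie in a fixed interval of length one. This is the condition by which Chen and Sun \cite{CS} define optimal extensions of a reflexive sheaf across an exceptional divisor; see \cite{Chen} for related work on the bubbling of rank two bundles. We show that it determines the limit on each component from the limit on the preceding one, starting at $B$ and ending at $Q$. The same condition makes the relative stack of $Q$ quasi-smooth. Stability makes the evaluation map of $B$ quasi-smooth. The virtual class of one side can therefore be pulled back along the evaluation map of the other, and no diagonal is needed.

\subsection{Which charges are treated?}
A sheaf on $X$ of Chern character $(0,rH,\beta,n)$, with $H$ the hyperplane class and $r\ge1$, has Hilbert polynomial
\begin{equation}\label{eq:poly}
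 5r\binom m2+em+\chi,\qquad e=H\beta+\frac{5r}2\in\ZZ,\quad \chi=n+\frac{25r}6\in\ZZ .
\end{equation}
We write $v=(r,e,\chi)$ for its charge. If $\gcd(r,e,\chi)=1$, there are no strictly semistable sheaves. The moduli space $M_X(v)$ is then projective and has a virtual zero-cycle \cite{Thomas}, whose degree we denote by $\Omega(v)$. Our formula assumes $\gcd(r,e)=1$. This is no condition when $r=1$.

\subsection{What is allowed on the common K3 surface}
Let $\XX\to C$ be the semistable model \cite[\S3]{Sh1} of the family $f_1f_4=tf_5$, where $f_i$ is a general form of degree $i$. Here $C$ is a neighborhood of $0$ in the affine line, with generic point $\eta$, and the fibers over $t\ne0$ are smooth. Let $h$ be the hyperplane class of $S$. We order an expanded central fiber as
\[
 B\cup\Delta_1\cup\dots\cup\Delta_n\cup Q ,
\]
where each \emph{bubble} $\Delta_i$ is a $\PP^1$-bundle $p:\Delta_i\to S$. Cutting at a join produces an expansion of $(B,S)$, which we call a \emph{head}, and an expansion of $(Q,S)$, which we call a \emph{tail}. Each has an outer divisor $D\simeq S$. The joins and the outer divisor are the \emph{distinguished divisors}. A sheaf is \emph{admissible} if its $\mathrm{Tor}_1$ with the structure sheaf of each of them vanishes.

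There is a morphism $\rho:\XX\to\PP^4$ which embeds the smooth fibers and $B\setminus S$, and contracts $Q$ to a point (Section~\ref{sec:geometry}). Put $L=\rho^*\OO(1)$. For a sheaf $F$ on a head or on an expanded central fiber put $\bar F=\rho_*(F|_B)$. On a smooth fiber put $\bar F=F$. We count the zero sheaf as pure.

\begin{definition}\label{def:balanced}
Fix an irrational number $a$. A sheaf $E$ on $\PP^3$, for example one on $S$, is \emph{narrow} if it is pure of dimension one and all its Harder--Narasimhan slopes $\chi/\deg$ lie in $(a,a+1)$. A sheaf $F$ on an expansion is \emph{balanced} if it is admissible, pure of dimension two, and narrow on every distinguished divisor. A bubble is \emph{trivial} for $F$ if the restriction of $F$ to it has the form $p^*E$. A balanced sheaf is \emph{minimal} if it has no trivial bubble, and \emph{stable} if $\bar F$ is slope stable.
\end{definition}

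Fix $(r,e)$. Let $\lambda$ be zero or a Mukai vector $(0,bh,\chi_S)$ with $b>0$. We use the following stacks, each rigidified by scalar automorphisms.
\begin{enumerate}[label=(\alph*)]
\item $\MM\to C$ parametrizes stable minimal balanced sheaves on expansions of $\XX$ for which $\chi(F\otimes L^m)$ is the polynomial \eqref{eq:poly}.
\item $M_B(\lambda,\chi_B)$ parametrizes stable minimal balanced sheaves on heads, with $F|_D$ of class $\lambda$ and $\chi(F\otimes L^m)=5r\binom m2+em+\chi_B$.
\item For $\lambda\ne0$, $M_Q(\lambda,\chi_Q)$ parametrizes minimal balanced sheaves on tails, with $F|_D$ of class $\lambda$ and $\chi(F(-D))=\chi_Q$. No stability is imposed.
\item For $\lambda\neq0$, $\NN_\lambda$ parametrizes narrow sheaves on $S$ of class $\lambda$.
\end{enumerate}
For $\lambda\ne0$, restriction to $D$ defines morphisms $\ev_B$ and $\ev_Q$ from the two relative stacks to $\NN_\lambda$.

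\subsection{Specialization and gluing of the virtual class}
Let $\MM^\dagger$ parametrize objects of the special fiber $\MM_0$ with a marked join, and let $g:\MM^\dagger\to\MM_0$ forget the marking. Chow groups have rational coefficients.

\begin{theorem}[Gluing formula]\label{thm:main}
Let $r\ge1$ and $\gcd(r,e)=1$, and let $\chi$ be arbitrary.
\begin{enumerate}[label=\textup{(\arabic*)}]
\item $\MM$ is a Deligne--Mumford stack, proper over $C$, whose fiber over $t\ne0$ is $M_{X_t}(v)$. Each $M_B(\lambda,\chi_B)$ is a proper Deligne--Mumford stack. Each morphism $\ev_Q$ is proper and of Deligne--Mumford type.
\item $M_B(0,\chi)$ has a virtual class of dimension zero. For $\lambda\ne0$, $M_Q(\lambda,\chi_Q)$ has a virtual class of dimension $1+2b^2$, and $\ev_B$ has a relative perfect obstruction theory of rank $-1-2b^2$.
\item The marked special fiber is
\begin{equation}\label{eq:product}
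 \MM^\dagger=M_B(0,\chi)\ \sqcup\coprod_{\substack{\lambda\ne0\\ \chi_B+\chi_Q=\chi}}M_B(\lambda,\chi_B)\times_{\NN_\lambda}M_Q(\lambda,\chi_Q).
\end{equation}
Only finitely many pieces are nonempty, and they satisfy $4b\le5r$. In $A_0(\MM_0)$,
\begin{equation}\label{eq:main}
 \spc[M_{X_\eta}(v)]^{\vir}=g_*[M_B(0,\chi)]^{\vir}+\sum_{\substack{\lambda\ne0\\ \chi_B+\chi_Q=\chi}}g_*\,\ev_B^![M_Q(\lambda,\chi_Q)]^{\vir}.
\end{equation}
The degree of a term of the sum is that of the zero-cycle $\ev_B^!\,\ev_{Q*}[M_Q(\lambda,\chi_Q)]^{\vir}$ on $M_B(\lambda,\chi_B)$.
\end{enumerate}
\end{theorem}
Thus the quartic enters $\Omega(v)$ only through the classes $\ev_{Q*}[M_Q]^{\vir}\in A_*(\NN_\lambda)$, which do not depend on $(r,e)$. In the hyperplane class the formula becomes symmetric. Write $J_j$ for the compactified Jacobian of stable sheaves on $S$ of vector $(0,h,j)$.

\begin{corollary}[The hyperplane class]\label{cor:primitive}
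Let $r=1$ and $\Pic(S)=\ZZ h$, and let $e,\chi$ be arbitrary. Each nonzero $\lambda$ which contributes to \eqref{eq:product} is $(0,h,j)$ for one of the four integers $j\in(4a,4a+4)$, and $\NN_\lambda=J_j$. Both relative stacks are proper Deligne--Mumford stacks of virtual dimension three, and
\[
 \ev_B^![M_Q]^{\vir}=\Delta_{J_j}^!\bigl([M_B]^{\vir}\times[M_Q]^{\vir}\bigr).
\]
In particular
\[
 \Omega(1,e,\chi)=\deg[M_B(0,\chi)]^{\vir}+\sum_j\sum_{\chi_B+\chi_Q=\chi}\int_{J_j}\ev_{B*}[M_B]^{\vir}\cdot\ev_{Q*}[M_Q]^{\vir}.
\]
\end{corollary}
These are both conclusions of \cite[Theorem~1.2]{Sh1}, for all charges in the hyperplane class. Definition~\ref{def:balanced} takes the place of the chartwise Gieseker stability in condition (K1) of that theorem. Conditions (K2)--(K4) and the product description are proved.

One would like the same statement for every charge without strictly semistable sheaves. It is false, whatever stability condition is chosen on the expansions.

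\begin{theorem}[Sharpness]\label{thm:sharp}
Fix $r\ge2$ and $e\in\ZZ$. For every sufficiently negative $\chi$ with $\gcd(r,e,\chi)=1$ there is a stable sheaf of charge $(r,e,\chi)$ on $X_{\CC((t))}$ with the following property. Let $F$ be any flat extension of it to an expansion, after any finite base change, with pure special fiber.
\begin{enumerate}[label=\textup{(\arabic*)}]
\item The derived restriction of the special fiber to each join is a direct sum of two nonzero complexes.
\item If $\gcd(r,e)>1$, its restriction to the head cut off by each join is a direct sum of two nonzero sheaves.
\end{enumerate}
\end{theorem}
Every proper compactification by pure sheaves on expansions contains such a limit. A description of all marked pieces over spaces of simple boundary objects is therefore possible for all point charges only if $r=1$. A description with simple sheaves on the side of $B$ is possible for all point charges only if $\gcd(r,e)=1$.

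We prove no gluing formula when $\gcd(r,e)>1$, and Theorem~\ref{thm:sharp} does not exclude one of a different shape. Numerically these charges are determined by ours. Feyzbakhsh and Thomas express the generalized invariants of the quintic through the rank one invariants \cite{FT2}. They express a rank one invariant of curve degree $k>0$ through one invariant $\Omega(r,e,\chi)$ with $r\gg0$ and $e=-5\binom r2-k$ \cite{FT1}. Taking $r$ prime gives $\gcd(r,e)=1$.

\subsection{Plan of the paper}
Section~\ref{sec:geometry} places all expansions in iterated blowups of $\PP^4$ at a point. Section~\ref{sec:narrow} proves a vanishing theorem, an extension theorem and a positivity statement for narrow restrictions. Section~\ref{sec:bounded} deduces boundedness and the decomposition \eqref{eq:product}. Section~\ref{sec:reduction} proves the valuative criteria; its main step is Proposition~\ref{prop:step}, which locates the next bubble. Section~\ref{sec:virtual} constructs the obstruction theories and proves the formula. Section~\ref{sec:sharp} proves Theorem~\ref{thm:sharp}. From \cite{Sh1} we use only unconditional facts about the targets, admissible sheaves and their deformation theory.

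\section{The degeneration as the blowup of a point}\label{sec:geometry}
We embed the expansions in chains of fourfolds. The intermediate stages of stable reduction will then be objects of the same kind as the final one.

\subsection{Ambient chains}
Use coordinates $[f_1:x]$ on $\PP^4$, with $x=(x_1,\dots,x_4)$, and substitute $f_1=tw$. In $P\times C$, where $P=\PP^4$ has coordinates $[w:x]$, the family becomes
\[
 \bar\XX=\{\,wf_4(tw,x)=f_5(tw,x)\,\}.
\]
Its central fiber $\bar X_0$ has a quadruple point at $o=[1:0]$. Let $\sigma:\hP\to P$ be the blowup of $o$, with exceptional divisor $D_-$, and let $p:\hP\to\PP^3$ be the projection. On both $P$ and $\hP$ write $D_+$ for the divisor $w=0$. Then $D_\pm\simeq\PP^3$ has normal bundle $\OO(\pm1)$, and $\OO(D_+-D_-)=p^*\OO(1)$.

The blowup of $P\times C$ at $(o,0)$ is the closure of the graph of $[w:x]\mapsto[tw:x]$. It is therefore also the blowup of the original $\PP^4\times C$ along $(f_1,t)$, and the strict transform of $\bar\XX$ is $\XX$. The projection to $P$ is $\rho$. In the central fiber $\hP\cup P$ we have $B\subset\hP$, $Q\subset P$ and $S=B\cap D_-=Q\cap D_+$. A bubble is $p^{-1}(S)\subset\hP$.

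An \emph{ambient chain} is a union $Z_0\cup\dots\cup Z_n$ of copies of $\hP$, the last of which may instead be $P$, with $D_-\subset Z_i$ identified with $D_+\subset Z_{i+1}$. A final component $P$ is called a root, and $Z_0$ may be designated as an initial root. The other components are bubbles. All the divisors $D_\pm$ are distinguished, except $D_+$ on an initial root. The chain is \emph{complete}, a \emph{head} or a \emph{tail} if it has both roots, only the initial root or only the final root. Every expansion lies in an ambient chain of the same type. Definition~\ref{def:balanced} applies to ambient chains, with $\bar F=\sigma_*(F|_{Z_0})$.

At a join with equation $uu'=0$, admissibility means flatness over $\CC[u,u']/(uu')$. At an outer divisor it means that a local equation acts injectively. It is thus the same condition on an expansion and on its ambient chain. An admissible sheaf $F$ is equivalent to sheaves $F_i$ on the components, without associated points in the distinguished divisors, together with isomorphisms of their restrictions at the joins. It embeds in $\bigoplus F_i$, and it is pure exactly when all $F_i$ are. Admissibility is open. A flat admissible family is perfect, its restrictions to the two sides of an unsmoothed join and to the join are flat, and it is recovered from them by gluing. For these facts see \cite[\S3]{LW} and \cite[\S\S6--7]{Sh1}.

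For a two-dimensional sheaf $G$ on $P$ define its degree and slope by
\[
 \chi(G(m))-\chi(G(m-1))=d(G)\,\bigl(m+\mu(G)\bigr).
\]
For pure $G$ the numbers $d$, $\mu$, $\mu_{\max}$ and slope stability depend only on $G|_{P\setminus o}$.

\begin{lemma}\label{lem:coprime}
Let $G$ be a pure sheaf on a geometric fiber of $\bar\XX$ whose Hilbert polynomial differs from \eqref{eq:poly} by a constant. If $\gcd(r,e)=1$ and $G$ is slope semistable, then $G$ is slope stable.
\end{lemma}
\begin{proof}
Every surface in a fiber has degree divisible by $5$. On a smooth fiber this follows from the Lefschetz theorem. The group $\Pic(B)$ is generated by $L=p^*\OO(1)\otimes\OO(S)$ and $\OO(S)$, and $L^3=5$, $L^2S=0$. This gives the claim on $\bar X_0$. A proper nonzero saturated subsheaf thus has invariants $(r',e')\in\ZZ^2$ with $0<r'<r$. Equality of slopes would mean $e'/r'=e/r$.
\end{proof}

\subsection{Expansions over a valuation ring}
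Let $R=\kk[[\pi]]$ with $\kk\supset\CC$ algebraically closed, and let $K$ be its fraction field. A subscript $\kk$ denotes the special fiber. We make finite extensions $\kk[[\pi^{1/N}]]$ as needed, keeping $\ord\pi=1$.

For $s\in\QQ$ let $P_s$ be the model of $P_K$ with coordinates $[\pi^sw:x]$. For a finite set $\Sigma=\{s_0<\dots<s_n\}$ of \emph{levels} let $P_\Sigma$ be the closure of $P_K$ in $\prod P_{s_i}$. Its special fiber is an ambient chain with one component for each level, and its smoothing parameters are $\pi^{s_i-s_{i-1}}$. Let $o_R$ be the closure of $o_K$, with closed point $o_\kk$, and let $\hP_\Sigma$ be the blowup of $P_\Sigma$ along $o_R$.

Up to isomorphism, a family of expansions over $R$ with irreducible generic fiber is determined by the orders of its smoothing parameters. It is therefore one of the following closures.
\[
\begin{array}{ll}
 X_K\subset P_\Sigma,\quad \min\Sigma=0,\ \max\Sigma=\ord t;\qquad & B_K\subset\hP_\Sigma,\quad \min\Sigma=0;\\[2pt]
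 Q_K\subset P_\Sigma,\quad \max\Sigma=0; & \Delta_K\subset\hP_\Sigma .
\end{array}
\]
An arbitrary family is glued from such pieces along its unsmoothed joins. A \emph{refinement} adds levels which become bubbles. Two families with identified generic fibers have a common refinement, given by the unions of their sets of levels.

\begin{lemma}\label{lem:refine}
For a refinement $c:Z'\to Z$, pullback identifies flat admissible families on $Z$ with flat admissible families on $Z'$ for which the new bubbles are trivial.
\end{lemma}
\begin{proof}
Near a distinguished divisor $c$ is a base change of a modification of $\Spec R[u,u']/(uu'-\pi^s)$ or of $\Spec R[u]$. An admissible family $F$ is flat over this local model. Hence $Lc^*F=c^*F$ is flat and admissible, and the new bubbles are trivial. Conversely, let $F'$ be a family of the second kind. Its special fiber is the derived pullback of the admissible sheaf obtained by omitting the new bubbles. Since $Rc_*\OO=\OO$ on the special fiber, this sheaf is the derived special fiber of $Rc_*F'$. Thus $F=Rc_*F'$ is a flat admissible sheaf, and $c^*F\to F'$ is an isomorphism by Nakayama's lemma.
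\end{proof}

\begin{lemma}\label{lem:depth}
Let $j:U\to T$ be an open immersion of schemes of finite type over a field or over $R$.
\begin{enumerate}[label=\textup{(\arabic*)}]
\item Let $F$ be coherent on $U$. If the complement of $U$ has codimension at least two in the closure of each associated point of $F$, then $j_*F$ is coherent. If a function $u$ on $T$ acts injectively on $F$, then $j_*F/uj_*F$ has no associated point outside $U$.
\item Let $F$ be an $R$-flat sheaf on $T$ with $F_\kk$ pure of dimension two. If $T\setminus U$ lies in $T_\kk$ and has dimension at most one, then $F=j_*j^*F$.
\item Let $F$ be a sheaf of dimension at most two on $P$ or $\hP$, without associated points in $D_\pm$. If $F|_{D_+}$ is pure of dimension one, the associated points of $F$ of dimension less than two are closed points.
\end{enumerate}
\end{lemma}
\begin{proof}
Coherence in (1) is Grothendieck's finiteness theorem \cite[5.11.4]{EGA}. The second assertion holds because $j_*F/uj_*F\subset j_*(F/uF)$. In (2) the sheaf has depth at least two along $T\setminus U$. In (3) an associated curve would meet $D_+$, since it is not contained in $D_-$. At a point of intersection $F$ would have depth at most one, and $F|_{D_+}$ depth zero.
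\end{proof}

We use two operations based on this lemma. Let $F$ be $R$-flat with pure two-dimensional generic fiber. To \emph{purify} $F$, remove the support of the maximal subsheaf of $F_\kk$ of dimension at most one, and push forward from the complement. The result is flat with pure fibers.

Next let $F$ be a flat sheaf on $P_\Sigma$ or $\hP_\Sigma$ which agrees on $P_K\setminus o_K$ with a pure sheaf $G_K$ on $P_K$. For $s\in\Sigma$ put $\Sigma'=\Sigma\cap(-\infty,s]$. To \emph{truncate} $F$ at $s$, restrict it to the open set $P_{\Sigma'}\setminus o_R$, glue it to $G_K$, push forward across the closed point $o_\kk$, and purify. This gives a flat model of $G_K$ on $P_{\Sigma'}$. Suppose that $F_\kk$ is admissible and that its components below level $s$ are pure, with narrow restrictions to $D_-$. By Lemma~\ref{lem:depth}(3), purification then changes nothing near the joins, so the truncation has balanced special fiber.

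\section{Sheaves with narrow restriction}\label{sec:narrow}
In this section the ground field is algebraically closed. We use first the positivity of $D_+$, then the negativity of $D_-$, and then the ruling which joins them.

For a sheaf $E$ of dimension at most one on $\PP^3$ put $\theta(E)=\chi(E)-a\deg E$. Let $\sT$ be the class of sheaves all of whose nonzero quotients have $\theta>0$. Let $\sF$ be the class of sheaves all of whose nonzero subsheaves have $\theta<0$. Then $\Hom(\sT,\sF)=0$, and $\sT$ is closed under quotients and extensions. Since $a$ is irrational, the Harder--Narasimhan filtration shows that a sheaf outside $\sF$ has a nonzero subsheaf in $\sT$. We have $\sT(1)\subset\sT$ and $\sF(-1)\subset\sF$, and
\[
 E\text{ is narrow}\iff E\in\sT\ \text{ and }\ E(-1)\in\sF .
\]
Narrowness is open in flat families, and narrow sheaves of bounded degree form a bounded family \cite[\S2.3 and Theorem~3.3.7]{HL}.

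\subsection{Homomorphisms are determined on the positive divisor}
\begin{lemma}\label{lem:vanish}
Let $F'$ and $F$ be coherent sheaves on $P$ or $\hP$. Suppose that $F'|_{D_+}\in\sT$, that $F$ is pure of dimension two without associated points in $D_\pm$, and that $E=F|_{D_+}$ is narrow. Then $\Hom(F',F(-D_+))=0$.
\end{lemma}
\begin{proof}
For $k\ge1$ a map $F'\to F(-kD_+)$ vanishes on $D_+$, because $E(-k)\in\sF$. It therefore factors through $F(-(k+1)D_+)$. By induction and Krull's intersection theorem the support of its image misses $D_+$. This support then has finite image in $P$, so it contains no associated point of $F$.
\end{proof}

\begin{corollary}\label{cor:hom}
Let $\phi:F'\to F$ be a map of balanced sheaves. On a tail, $\phi=0$ if $\phi|_D=0$; equivalently $\Hom(F',F(-D))=0$. On a head or a complete chain, $\phi=0$ if $\phi$ vanishes on $Z_0\setminus D_-$. In particular a stable balanced sheaf is simple.
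\end{corollary}
\begin{proof}
If $\phi$ vanishes on the distinguished divisor $D_+\subset Z_i$, it vanishes on $Z_i$ by the lemma, and hence on the next join. If it vanishes on $Z_0\setminus D_-$, it vanishes on $Z_0$ by admissibility. The first two assertions follow by induction. The second gives an injection $\End(F)\subset\End(\bar F)$.
\end{proof}

\subsection{Extension across the negative divisor}
The next statement is the analog for pure sheaves of \cite[Theorem~1.3]{CS}. Fixing the interval makes the extension unique.

\begin{proposition}\label{prop:extension}
Let $G$ be pure of dimension two on $P$. Then $G|_{P\setminus o}$ has a unique coherent extension $\widehat G$ to $\hP$ which has no associated point in $D_-$ and has narrow restriction to $D_-$.
\end{proposition}
\begin{proof}
Write $D=D_-$, and let $j:P\setminus o\to\hP$ be the inclusion. Call a coherent subsheaf of $j_*(G|_{P\setminus o})$ a \emph{lattice} if it equals $G$ off $D$. The lattices are the extensions without associated points in $D$.

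Let $G',G''$ be lattices with $G'|_D\in\sT$ and $G''|_D(-1)\in\sF$. Take the least $k\ge0$ with $G'\subset G''(kD)$. If $k\ge1$, the induced map $G'|_D\to G''|_D(-k)$ is nonzero, which is impossible. Hence $G'\subset G''$. This proves uniqueness.

Twisting any lattice by $-mD$ with $m\gg0$ gives a lattice of the first kind. By Lemma~\ref{lem:depth}(1), pushing a lattice forward across the finitely many closed associated points of its restriction makes that restriction pure. A twist by $mD$ then gives a lattice of the second kind. Hence there is a maximal lattice $G'$ with $E=G'|_D\in\sT$.

Suppose that $E(-1)=G'(D)/G'$ is not in $\sF$. Choose a nonzero subsheaf $A\in\sT$ of it, and let $G_1\supsetneq G'$ be the inverse image of $A$. The exact sequence $E\to G_1|_D\to A\to0$ gives $G_1|_D\in\sT$, contrary to maximality. Thus $E$ is narrow.
\end{proof}

\subsection{The numerical contribution of a bubble}
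For a balanced sheaf $F$ on a bubble put $E_\pm=F|_{D_\pm}$ and
\[
 \delta(F)=\deg E_+-\deg E_-,\qquad
 \varepsilon(F)=a\bigl(\chi(E_+)-\chi(E_-)\bigr)-\chi(F(-D_+)).
\]
The same formulas make sense on a chain of bubbles, using its two ends. Both numbers are additive over the components and locally constant in flat families.

\begin{proposition}\label{prop:energy}
One has $\delta(F)\ge0$. If $\delta(F)=0$, then $\varepsilon(F)\ge0$. Both vanish exactly when the bubble is trivial.
\end{proposition}
\begin{proof}
Put $\mathcal K=Rp_*F(-D_+)$, with cohomology sheaves $\mathcal K^0,\mathcal K^1$. Since $\mathcal K(1)=Rp_*F(-D_-)$,
\[
 \chi(\mathcal K(m+1))-\chi(\mathcal K(m))=\chi(E_+(m))-\chi(E_-(m)).
\]
Hence $\delta(F)=c_1(p^*\OO(1))^2\cdot[F]\ge0$. Suppose it is zero. Then $p$ maps the support of $F$ to a set of dimension at most one, and the displayed identity gives
\[
 \varepsilon(F)=\theta(\mathcal K^1)-\theta(\mathcal K^0).
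\]
For $A\in\sT$ we have $\Hom(A,\mathcal K^0)=\Hom(p^*A,F(-D_+))=0$ by Lemma~\ref{lem:vanish}. Thus $\mathcal K^0\in\sF$. For $k\ge0$ there are exact sequences
\[
 E_+(k)\longrightarrow R^1p_*F((k-1)D_+)\longrightarrow R^1p_*F(kD_+)\longrightarrow0 .
\]
The first term lies in $\sT$ and the last vanishes for $k\gg0$. Descending induction gives $\mathcal K^1\in\sT$. Therefore $\varepsilon(F)\ge0$, with equality exactly when $\mathcal K=0$. On a $\PP^1$-bundle, $\mathcal K=0$ is equivalent to $F\simeq p^*Rp_*F$, and restriction to $D_+$ then identifies $Rp_*F$ with $E_+$. Conversely a trivial bubble has $\mathcal K=0$.
\end{proof}

\section{Boundedness and the moduli stacks}\label{sec:bounded}
We bound the sheaf on each component by pushing it to $P$, and the number of components by Proposition~\ref{prop:energy}. The input is the following form of the boundedness theorem \cite[Theorem~4.4]{Langer}. Pure two-dimensional sheaves on $P$ with fixed $d$ and $\mu$, with $\mu_{\max}$ bounded above and with $\chi$ bounded below form a bounded family. In particular the first two conditions bound $\chi$ from above.

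\begin{lemma}\label{lem:component}
Consider pure two-dimensional sheaves $F$ on $\hP$, without associated points in $D_-$, such that $E=F|_{D_-}$ is narrow. Fix the degree $d$ and the slope of $\sigma_*F$, and an upper bound for its $\mu_{\max}$. Then $\deg E\le d$, the number $\chi(F)$ is bounded above, and the sheaves with a given $\chi(F)$ form a bounded family.
\end{lemma}
\begin{proof}
With $\xi=c_1(p^*\OO(1))$ we have $d-\deg E=(D_+\xi-D_-\xi)\cdot[F]=\xi^2\cdot[F]\ge0$. So we may choose $m\geq0$ such that all the sheaves $E$ are $m$-regular. Put $F'=F(-mD_-)$ and $G=\sigma_*F'$.

The sheaves $E(m+k)$, $k\ge0$, have no higher cohomology. By the theorem on formal functions, $F'$ and $F'(-D_-)$ have no higher direct images under $\sigma$. Hence $G\to H^0(E(m))$ is surjective, and so is $\sigma^*G\to F'$. Moreover
\[
 \chi(G)=\chi(F)-\sum_{0\le k<m}\chi(E(k)).
\]
The sheaf $G$ is pure and agrees with $\sigma_*F$ off $o$. The boundedness theorem bounds $\chi(F)$ from above, and bounds the sheaves $G$ when $\chi(F)$ is fixed. The Hilbert polynomial of $F'$ for the ample divisor $2D_+-D_-$ is determined by those of $G$ and $E$. Thus the sheaves $F'$ are quotients of a bounded family with finitely many Hilbert polynomials.
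\end{proof}

\begin{proposition}\label{prop:bounded}
Consider either of the following classes of minimal balanced sheaves on ambient chains:
\begin{enumerate}[label=\textup{(\roman*)}]
\item stable sheaves on heads or complete chains, with $d(\bar F)$ and $\mu(\bar F)$ fixed;
\item sheaves on tails, with $\deg F|_D$ fixed.
\end{enumerate}
In each class $\chi(F)$ is bounded above. For a given value of $\chi(F)$ the number of bubbles is bounded and the sheaves form a bounded family.
\end{proposition}
\begin{proof}
Let $d$ be the fixed degree. By Lemma~\ref{lem:component} and Proposition~\ref{prop:energy}, the restrictions to distinguished divisors have degree at most $d$, and at most $d$ bubbles have $\delta>0$. These restrictions thus have finitely many Hilbert polynomials.

Let $Z_i$ be a bubble or the final root, and let $G$ be the pushforward of $F_i$ to $P$. The restriction $E_+=G|_{D_+}$ determines $d(G)$ and $\mu(G)$. If $G'\subset G$ is saturated, then $G/G'$ has no associated point in $D_+$. Hence $G'|_{D_+}\subset E_+$ and $\mu(G')<a+1$. Lemma~\ref{lem:component}, or the boundedness theorem itself, therefore applies to every component, with finitely many choices of the data. In particular the numbers $\chi(F_i)$ are uniformly bounded above, and the numbers $\varepsilon(F_i)$ are uniformly bounded below.

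The latter lie in finitely many cosets of $\ZZ$. By minimality there is thus an $\varepsilon_0>0$ with $\varepsilon(F_i)\ge\varepsilon_0$ whenever $\delta(F_i)=0$. The terms $\chi(E_+)-\chi(E_-)$ telescope along the chain, so the gluing sequence gives
\[
 \chi(F)=\sum_{\text{roots}}\chi(F_i)-\sum_{\text{bubbles}}\varepsilon(F_i)+O(1).
\]
If there are $n$ bubbles, it follows that $\chi(F)\le c_0-n\varepsilon_0$ for a constant $c_0$. For fixed $\chi(F)$ this bounds $n$, and then bounds each $\chi(F_i)$ from below. The components therefore form bounded families. So do the glued sheaves, since the isomorphisms at the joins form schemes of finite type.
\end{proof}

From now until Section~\ref{sec:sharp} we assume $\gcd(r,e)=1$. Let $\EE\to C$ be the stack of expansions of $\XX$, and let $\fA_B,\fA_Q$ be the stacks of heads and tails. They are smooth, of dimensions one, zero and zero. The stack of expansions with a marked join is $\fA_B\times\fA_Q$, and it is the normalization of the reduced divisor $\EE_0$ \cite[\S14 and Proposition~15.1]{Sh1}.

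\begin{proposition}\label{prop:stacks}
The stacks $\MM$, $M_B(\lambda,\chi_B)$ and $M_Q(\lambda,\chi_Q)$ are algebraic and of finite type. Before rigidification they are open in the stacks of flat sheaves on the universal expansions. The decomposition \eqref{eq:product} holds, with finitely many nonempty pieces and with $4b\le5r$.
\end{proposition}
\begin{proof}
Work on a chart with smoothing parameters $t_i$. Admissibility and purity are open. The $i$th join lies over the closed set $t_i=0$, and narrowness is open there. By Proposition~\ref{prop:energy}, a balanced sheaf fails to be minimal exactly when $\delta=\varepsilon=0$ on the part between two of its distinguished divisors. These numbers are locally constant on the closed set where both divisors are present. Hence minimality is open.

Stability is constructible, by generic flatness and base change for the pushforward to $P$ and the usual openness of stability there. Over a discrete valuation ring, restrict the family to the closure of the first generic component and push it to $P_R$. This gives a flat sheaf whose fibers agree off $o$ with the sheaves $\bar F$. A destabilizing subsheaf of the generic fiber therefore specializes to one of the special fiber. Thus stability is open. Proposition~\ref{prop:bounded}, and boundedness on the smooth fibers, give finite type.

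Purity, admissibility, narrowness and minimality can be tested separately on the two sides of a marked join, and stability concerns only the head. Gluing therefore identifies the marked stack, before rigidification, with the whole fiber product over the stack of narrow sheaves. The sequence $0\to F_{\rm tail}(-D)\to F\to F_{\rm head}\to0$ gives $\chi=\chi_B+\chi_Q$. Line bundles on $B$ restrict to multiples of $h$, and the two restrictions of a line bundle on a bubble differ by a multiple of $h$. So the boundary has first Chern class $bh$, and $4b\le5r$ by the degree bound above. There are finitely many narrow classes $\lambda$ for each $b$, and $\chi_B,\chi_Q$ are bounded above. This gives finiteness.

For $\lambda\ne0$ the scalar gerbes of the two factors are pulled back from that of $\NN_\lambda$, so the product description survives rigidification. For $\lambda=0$, Corollary~\ref{cor:hom} applied to the identity shows that the sheaf on the tail is zero. By minimality the tail is $Q$, and the piece is $M_B(0,\chi)$.
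\end{proof}

\section{Stable reduction}\label{sec:reduction}
A model of a sheaf at one level determines its models at all higher levels. We prove uniqueness first, and then construct the levels one at a time.

\subsection{Extension of homomorphisms}
\begin{lemma}\label{lem:maximum}
Let $F',F$ be flat families with balanced special fibers on a family of chains over $R$, and let $\phi:F'_K\to F_K$. For heads and complete chains, assume that $\phi$ is regular along $Z_0\setminus D_-$. For tails, assume that $\phi|_D$ extends over $R$. Then $\phi$ extends to a map $F'\to F$.
\end{lemma}
\begin{proof}
Otherwise multiply $\phi$ by the least positive power of a uniformizer which makes it extend. Its reduction is a nonzero map $F'_\kk\to F_\kk$ which vanishes on $Z_0\setminus D_-$, respectively on $D$. This contradicts Corollary~\ref{cor:hom}.
\end{proof}

\subsection{The position of the next bubble}
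We need the properness of the relative Quot stack \cite[Theorem~4.15]{LW} for the pair $(\hP,D_-)$, in the following form. Let $\VV=\OO_P(-l)^{\oplus n}$, and denote its pullbacks by the same letter. After a finite extension of $R$, every admissible quotient of $\VV$ on $\hP_K$ extends to a flat admissible quotient on some $\hP_\Sigma$ with $\min\Sigma=0$, such that only finitely many rescalings of the bubbles preserve the special quotient.

Let $G$ be an $R$-flat sheaf on $P_0$ with pure two-dimensional fibers. For rational $s>0$ the map $c:P_{\{0,s\}}\to P_0$ is an isomorphism over $P_0\setminus o_\kk$. A \emph{segment of length $s$} is a flat sheaf $G^s$ on $P_{\{0,s\}}$, defined over a finite extension of $R$, which equals $G$ over $P_0\setminus o_\kk$ and has balanced special fiber. Here the component of level zero is regarded as an initial root. By Lemma~\ref{lem:maximum} there is at most one segment of each length.

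\begin{proposition}\label{prop:step}
At least one of the following holds.
\begin{enumerate}[label=\textup{(\alph*)}]
\item After a finite extension, $G|_{P_0\setminus o_R}$ extends to a flat sheaf on $\hP_{\{0\}}$ with balanced special fiber.
\item There is a segment, and among the segments there is a longest one.
\end{enumerate}
\end{proposition}
\begin{proof}
We find generators adapted to all segments at once and apply the theorem of Li and Wu to them.

\emph{A uniform twist.} Let $\widehat G$ be the extension of $G_\kk$ given by Proposition~\ref{prop:extension}, and put $E=\widehat G|_{D_-}$. The special fiber of a segment $G^s$ consists of $\widehat G$ and a pure sheaf $T_s$ on $P$ with $T_s|_{D_+}=E$. By flatness $\chi(T_s)$ is independent of $s$. The sheaves $T_s$ are therefore bounded, by Proposition~\ref{prop:bounded}(ii). Choose $m>0$ so large that
\[
 H^1(T_s(m-1))=H^0(T_s(-m-1))=0\quad\text{for all }s,\qquad R^1\sigma_*\widehat G(-mD_-)=0,
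\]
and that $N=\sigma_*\widehat G(-mD_-)$ generates $\widehat G(-mD_-)$ and is contained in $G_\kk$. The last condition can be met because $\sigma_*\widehat G$ agrees with $G_\kk$ off $o$, and $\bigoplus_{m\ge0}\sigma_*\widehat G(-mD_-)$ is finitely generated over the Rees algebra of $o$.

\emph{The subsheaf defined by a segment.} The map $c$ is the blowup of the ideal $(x,\pi^s)$. Let $\II_s$ be the resulting invertible ideal. It restricts to $\OO(-D_-)$ and $\OO(1)$ on the two components. Let $R'$ be a ring of definition of $G^s$, and put $H_s=\II_s^m\otimes G^s$. There is an exact sequence
\[
 0\longrightarrow T_s(m-1)\longrightarrow(H_s)_\kk\longrightarrow\widehat G(-mD_-)\longrightarrow0 .
\]
Thus $R^1c_*(H_s)_\kk=0$, so $R^1c_*H_s=0$ by Nakayama's lemma, and $c_*H_s\to N$ is surjective. By Lemma~\ref{lem:depth}(2), $c_*H_s$ is a subsheaf of $G\otimes_RR'$. It is invariant under the Galois group of $R'/R$, since the segment is unique. That group acts trivially on $\kk$. Averaging over it shows that
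\[
 A_s=G\cap c_*H_s
\]
has image $N$ in $G_\kk$.

We claim that $(x)^{2m}G\subset A_s$. A section of $G$ near $o_\kk$ is a section of $\II_s^{-m}\otimes G^s$ away from the component of level $s$. If it had a pole there, multiplication by the least power of a uniformizer removing the pole would produce a nonzero section of $T_s(-m-1)$. So it has no pole, and the claim follows from $(x)\subset\II_s$.

Next, $A_{s'}\subset A_s$ when $s<s'$. Indeed, refining $G^{s'}$ at level $s$ and truncating there gives $G^s$. On $P_{\{0,s\}}\setminus o_R$ both $\II_s$ and the pullback of $\II_{s'}$ are generated by $x$. A section of $A_{s'}$ is therefore a section of $H_s$ away from the closed point $o_\kk$. It extends over that point by Lemma~\ref{lem:depth}(2).

\emph{Generators for all segments.} Let $A_0\subset G$ be the inverse image of $N$. Let $A$ be the intersection of $A_0$ and all the $A_s$, so that $A=A_0$ if there is no segment. All members of this decreasing family contain $(x)^lG$ for one fixed $l$, and $G/(x)^lG$ is a finite $R$-module. Take a section of $N$ on the chart $w\ne0$. The classes in this module of its lifts to the successive $A_s$ form a decreasing family of nonempty cosets of submodules. Since $R$ is complete, a finite $R$-module is linearly compact, and these cosets have a common element. As $(x)^lG\subset A$, it follows that $A$ has image $N$ in $G_\kk$. Also $A=G$ off $o_R$.

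Choose a surjection $\VV\to A$ with $\VV$ as above. The quotient of $\sigma^*A_K$ by its sections supported on $D_-$ is an admissible quotient of $\VV$ on $\hP_K$. Let $\VV\to F'$ on $\hP_\Sigma$ be its extension given by Li and Wu. A flat quotient is determined by its generic fiber, so $F'=G$ on $P_0\setminus o_R$. The restriction of $F'$ to the component of level zero is thus the lattice generated by $N$, which is $\widehat G(-mD_-)$. The ideal $\II=(x)$ is invertible on $\hP_\Sigma$. The admissible family $F''=\II^{-m}\otimes F'$ equals $G$ on $P_0\setminus o_R$ and equals $\widehat G$ at level zero.

If $\Sigma=\{0\}$, we have (a). Otherwise let $s_1$ be the least positive level. The truncation of $F''$ at $s_1$ is a segment of length $s_1$.

\emph{Maximality.} Suppose there is a segment of length $s>s_1$. The inclusion $A\subset A_s$ gives a map $\VV\to H_s$. It is surjective along the component of level zero, including the join. Pull it back to $P_{\{0,s_1,s\}}$. Near the new bubble we obtain a flat quotient of $\VV$, whose restriction to the bubble is the pullback of $\VV|_{D_-}\to E(m)$. It has the same generic fiber as $F'$ off $o_K$. Hence it agrees with $F'$ on the complement of $D_-$ in the component of level $s_1$. Neither quotient has sections supported on $D_-$, so they agree on the whole component. Every rescaling of this bubble then preserves the quotient $F'_\kk$, which is a contradiction.
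\end{proof}

\begin{proposition}\label{prop:flow}
Let $G$ be an $R$-flat sheaf on $P_{s_0}$ with pure two-dimensional fibers. After a finite extension there are a finite set $\Sigma$ with $\min\Sigma=s_0$ and a flat sheaf $F$ on $\hP_\Sigma$ which equals $G$ on $P_{s_0}\setminus o_R$, such that $F_\kk$ is balanced as a sheaf on a head. The generic fiber of $F$ is the extension of $G_K$ given by Proposition~\ref{prop:extension}.
\end{proposition}
\begin{proof}
Apply Proposition~\ref{prop:step} at level $s_0$. In case (a) we stop. In case (b) let $s_1$ be the upper level of the longest segment. Push this segment forward to $P_{s_1}$ and purify it; this does not change it on the affine chart $w\ne0$ of $P_{s_1}$. Apply the proposition again at level $s_1$. Each construction modifies only the locus $o_R$ in this chart, so the successive results glue.

After $j$ occurrences of (b) we have a flat model of $G_K$ on $P_{\{s_0,\dots,s_j\}}$ with balanced special fiber. No bubble is trivial. Indeed, contracting a trivial bubble of level $s_i$ by Lemma~\ref{lem:refine} would give a segment from $s_{i-1}$ to $s_{i+1}$. The tail formed by the levels $s_1,\dots,s_j$ thus carries a minimal balanced sheaf. Its outer restriction and Euler characteristic do not depend on $j$. By Proposition~\ref{prop:bounded}(ii), $j$ is bounded, so (a) eventually occurs. The last assertion follows from openness of admissibility and narrowness, and uniqueness in Proposition~\ref{prop:extension}.
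\end{proof}

\subsection{Starting from a prescribed boundary}
\begin{lemma}\label{lem:start}
Let $G_K$ be a pure two-dimensional sheaf on $P_K$ without associated points in $D_+$. Let $E$ be a flat family of narrow sheaves on $\PP^3_R$ with $E_K=G_K|_{D_+}$. For every integer $s\ll0$ there is a flat model $G$ of $G_K$ on $P_s$ with $G|_{D_+}=E$, whose special fiber is pure and has no associated point in $D_+$.
\end{lemma}
\begin{proof}
For $l\gg0$ lift generators of the $R$-module $H^0(E(l))$ to $H^0(G_K(l))$, and add a basis of $wH^0(G_K(l-1))$. This gives a surjection $\OO(-l)^n\to G_K$ whose restriction to $D_+$ comes from a surjection onto $E$. The formation of its kernel commutes with restriction to $D_+$. Repeat the construction for the two kernels. We obtain a presentation matrix of $G_K$, with entries in $K[w,x]$, which at $w=0$ is a presentation matrix of $E$ over $R$.

For $s\ll0$ its entries lie in $R[\pi^sw,x]$. Let $G$ be its cokernel on $P_s$ modulo $\pi$-torsion. Then $G|_{D_+}$ is a quotient of $E$ with the same generic fiber, so it is $E$. The sequence $0\to G(-D_+)\to G\to E\to0$ stays exact on the special fiber, because $E$ is flat. By Lemma~\ref{lem:depth}(3), purification does not change $G$ near $D_+$.
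\end{proof}

\subsection{The valuative criteria}
\begin{proof}[Proof of Theorem~\ref{thm:main}\textup{(1)}]
The fibers of $\MM$ over $t\ne0$ are as stated by Lemma~\ref{lem:coprime}. By Proposition~\ref{prop:stacks} it suffices to test properness over rings $R=\kk[[\pi]]$, allowing finite extensions. For $\ev_Q$ we may work before rigidification, with a prescribed family of narrow sheaves on the outer divisor.

\emph{Existence.} Suppose first that the generic target is $X_K$. By projectivity of the relative moduli space of semistable sheaves \cite[Theorem~4.3.7]{HL}, $F_K$ has a flat model on $\bar\XX_R\subset P_0$ with semistable special fiber. That fiber is slope stable by Lemma~\ref{lem:coprime}. Apply Proposition~\ref{prop:flow}, add the level $\ord t$, and truncate there. The result is flat, so it is a sheaf on the closure of $X_K$, which is an expansion. Its special fiber is balanced and stable. Contracting the trivial bubbles makes it minimal.

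In all other cases the generic target is a chain, and we treat its components in order. On $B_K$ take a model of $\bar F_K$ with stable special fiber as above, and apply Proposition~\ref{prop:flow}. The generic fiber of the result is $F_K|_{B_K}$. Its restriction to the last $D_-$ is a flat family of narrow sheaves over $R$.

On $\Delta_K$ or $Q_K$ we are given such a family on $D_+$, either by the preceding component or by the prescribed boundary. Apply Lemma~\ref{lem:start} to the pushforward of the sheaf to $P_K$, with $s<0$, and then Proposition~\ref{prop:flow}. On $\Delta_K$ this extends the given sheaf and supplies a narrow family for the next component. On $Q_K$ add the level $0$ and truncate there.

Glue the resulting families. Each generic bubble is nontrivial, so by additivity of $\delta$ and $\varepsilon$ its specialization contains a nontrivial bubble. We can therefore contract all trivial bubbles by Lemma~\ref{lem:refine}. This does not change the family on the outer divisor, and gives the required limit.

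\emph{Uniqueness.} Take two families with an isomorphism of generic targets and sheaves, and pull them back to a common refinement. Write $\phi:F'_K\to F_K$ for the isomorphism. For $\ev_Q$, its restriction to $D$ extends to an isomorphism by assumption.

For $\MM$ and $M_B$, restrict both families to the closure of the first generic component, push them to $P_0$, and purify. We obtain flat models $G',G$ of the same sheaf, with stable special fibers. After multiplication by a scalar, $\phi$ extends to a map $G'\to G$ with nonzero reduction. A nonzero map of stable sheaves with equal Hilbert polynomials is an isomorphism. So $G'\simeq G$, and $\phi$ is an isomorphism along $Z_0\setminus D_-$.

In either case Lemma~\ref{lem:maximum}, applied to $\phi$ and its inverse, shows that $\phi$ extends to an isomorphism on the refinement. The bubbles of each original family are exactly the nontrivial bubbles of the refinement. Hence the two expansions coincide, and the isomorphism descends by Lemma~\ref{lem:refine}. It is unique by flatness.

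\emph{Stabilizers.} By Corollary~\ref{cor:hom}, the stabilizers of $\MM$ and $M_B$, and the relative stabilizers of $\ev_Q$, are subgroups of the torus which rescales the bubbles. They are proper by the uniqueness just proved. They are therefore finite, and reduced because the characteristic is zero.
\end{proof}

\section{Obstruction theories and virtual gluing}\label{sec:virtual}
We return to sheaves on the threefolds. The two relative factors play different roles: one has a virtual class, and the other has a virtual pullback.

\subsection{The reduced derived stacks}
We use the determinant construction of Sch\"urg, To\"en and Vezzosi \cite{STV}, as in \cite[\S\S10--11]{Sh1}. Let $W$ denote a complete expansion, a head, a tail, or $S$. Relative to the stack of targets, the derived stack of perfect sheaves on $W$ has tangent complex $\RHom_W(F,F)[1]$. The determinant maps it to the derived Picard stack, with derivative the trace. Pull it back to the classical Picard stack, which is smooth over the stack of targets. Since $H^1(\OO_W)=0$, the tangent complex becomes $C_W[1]$, where
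\[
 C_W=\fib\bigl(\RHom_W(F,F)\xrightarrow{\ \tr\ }\tau_{\ge1}R\Gamma(\OO_W)\bigr).
\]
Our sheaves have rank zero, so scalars act trivially on their determinants. Rigidification replaces $C_W$ by $\cofib(\OO\to C_W)$. We denote the resulting enhancements of our stacks by $\mathbf M$, $\mathbf M_B$, $\mathbf M_Q$ and $\mathbf N_\lambda$.

On a complete expansion $\omega_W\simeq\OO_W$, and the target of the trace is the line $H^3(\OO_W)$ in degree three. On a head or tail $\omega_W\simeq\OO_W(-D)$, and the target is zero \cite[Propositions~3.1 and~3.3]{Sh1}. On $S$ the target is the line $H^2(\OO_S)$ in degree two. Put
\[
 \mathbf M^\dagger=\mathbf M\times_\EE(\fA_B\times\fA_Q),
\]
with the derived fiber product.

\begin{proposition}\label{prop:quasismooth}
The morphism $\mathbf M\to\EE$ is quasi-smooth of virtual relative dimension zero. For $\lambda=(0,bh,\chi_S)\ne0$ the following hold.
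\begin{enumerate}[label=\textup{(\arabic*)}]
\item $\mathbf M_Q$ is quasi-smooth of virtual dimension $1+2b^2$.
\item $\ev_B:\mathbf M_B\to\mathbf N_\lambda$ is quasi-smooth of virtual relative dimension $-1-2b^2$.
\item The corresponding piece of $\mathbf M^\dagger$ is the derived fiber product $\mathbf M_B\times_{\mathbf N_\lambda}\mathbf M_Q$.
\end{enumerate}
\end{proposition}
\begin{proof}
All the sheaves are perfect. By Serre duality the Ext groups below vanish outside degrees $0,\dots,3$. On a complete expansion $F$ is simple by Corollary~\ref{cor:hom}. The trace on $\Ext^3(F,F)$ is dual to the unit, so it is an isomorphism. The relative tangent complex thus has only the cohomology groups $\Ext^1(F,F)$ and $\Ext^2(F,F)$, in degrees zero and one, and they are dual.

On a head or tail with $E=F|_D$ we have the triangle
\begin{equation}\label{eq:triangle}
 \RHom_W(F,F(-D))\longrightarrow\RHom_W(F,F)\longrightarrow\RHom_S(E,E).
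\end{equation}
Duality and $\chi(E,E)=-4b^2$ give $\chi(F,F(-D))=-\chi(F,F)=2b^2$.

On a tail, $\Ext^3(F,F)$ is dual to $\Hom(F,F(-D))$, which vanishes by Corollary~\ref{cor:hom}. So $\mathbf M_Q\to\fA_Q$ is quasi-smooth, of virtual relative dimension $1-\chi(F,F)$. As $\fA_Q$ is smooth of dimension zero, this proves (1).

On a head, \eqref{eq:triangle} identifies the tangent complex of $\mathbf M_B\to\mathbf N_\lambda\times\fA_B$ with
\[
 \fib\bigl(\RHom_W(F,F(-D))\longrightarrow H^2(\OO_S)[-3]\bigr)[1].
\]
The scalar terms of source and target cancel. The composite
\[
 \Ext^2_S(E,E)\longrightarrow\Ext^3_W(F,F(-D))\longrightarrow H^2(\OO_S)
\]
is the trace up to sign. It is nonzero since $E\ne0$. The middle group is dual to $\End(F)=\CC$, so the second arrow is an isomorphism. Hence the tangent complex has no cohomology above degree one. Its rank is $-\chi(F,F(-D))-1$. As $\fA_B$ is smooth of dimension zero, this proves (2).

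Restriction commutes with determinants, so it defines a morphism from the piece of $\mathbf M^\dagger$ to the derived fiber product. This is an isomorphism on classical truncations by Proposition~\ref{prop:stacks}. Let $Z=W_B\cup_SW_Q$ be a marked expansion. The sequence $0\to\OO_Z\to\OO_{W_B}\oplus\OO_{W_Q}\to\OO_S\to0$ is exact on global sections. Its tensor product with $F^\vee\otimes^LF$ is compatible with units and traces. It gives a triangle $C_Z\to C_{W_B}\oplus C_{W_Q}\to C_S$, which remains a triangle after removing the scalars. The morphism is therefore an equivalence on tangent complexes as well. This proves (3).
\end{proof}

\subsection{The formula in the Chow group}
A quasi-smooth morphism of Deligne--Mumford type gives a perfect obstruction theory on its truncation, and hence a virtual pullback. Virtual pullbacks commute with proper pushforward, flat pullback and Gysin maps, and they compose for compatible obstruction theories \cite[Theorems~4.1, 4.3 and~4.8]{Man}. For a composite of derived morphisms the compatibility is the triangle of cotangent complexes.

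The stacks $\NN_\lambda$ and $M_Q$ can have infinite stabilizers. By boundedness $\NN_\lambda$ is a quotient of an open subset of a Quot scheme by a group $\mathsf G=\mathrm{PGL}_n$. The map $\mathbf N_\lambda\to B\mathsf G$ sends $E$ to the projective space of $H^0(E(m))$ for a fixed $m\gg0$. All the stacks over $\NN_\lambda$ which we use are of Deligne--Mumford type over $B\mathsf G$. As in \cite{EG}, we compute their Chow groups and virtual classes after base change to $V/\mathsf G$, with the corresponding shift of dimension. Here $V$ is an open subset of a representation, with free action and with complement of large codimension. After this base change all the stacks are Deligne--Mumford, and the cited theorems apply.

\begin{proof}[Proof of Theorem~\ref{thm:main}\textup{(2)} and \textup{(3)}]
For $\lambda\ne0$, part (2) is Proposition~\ref{prop:quasismooth}. The stack $M_B(0,\chi)$ is open and closed in $\MM^\dagger$, and we give it the induced theory. Its sheaves vanish near the tail. So its tangent complex over $\fA_B$ is $(\tau_{[1,2]}\RHom_{W_B}(F,F))[1]$, which involves only the head and has rank zero. This is the zero-boundary theory of \cite[Theorem~13.8]{Sh1}.

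The decomposition \eqref{eq:product} was proved in Proposition~\ref{prop:stacks}. For the specialization we follow \cite[\S15]{Sh1}. Let $f:\MM\to\EE$ be the projection, and put $[\MM]^{\vir}=f^![\EE]$, working on an open substack of finite type of $\EE$ containing the image. On a smooth fiber this class restricts to the Donaldson--Thomas class. On each chart $t$ is the product of the smoothing parameters, each to the first power. The finite normalization $\nu:\fA_B\times\fA_Q\to\EE_0$ thus satisfies $\nu_*[\fA_B\times\fA_Q]=[\EE_0]$. Hence
\[
 \spc[M_{X_\eta}(v)]^{\vir}=0^!f^![\EE]=f^!\nu_*[\fA_B\times\fA_Q]=g_*[\MM^\dagger]^{\vir}.
\]
Since $\fA_B\times\fA_Q$ is smooth, $[\MM^\dagger]^{\vir}$ is the virtual class of the quasi-smooth stack $\mathbf M^\dagger$.

On a piece with $\lambda\ne0$, the projection $\mathbf M^\dagger\to\mathbf M_Q$ is the derived base change of $\ev_B$, by Proposition~\ref{prop:quasismooth}(3). Its virtual pullback is therefore $\ev_B^!$. Both its source and its target are quasi-smooth. By composition of virtual pullbacks, the class of the piece is $\ev_B^![M_Q]^{\vir}$. This proves \eqref{eq:main}. Finally $\ev_Q$ is proper, so the pushforward of this class to $M_B$ is $\ev_B^!\,\ev_{Q*}[M_Q]^{\vir}$.
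\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:primitive}]
The inequality $4b\le5$ gives $b=1$, and narrowness gives $a<j/4<a+1$. Every curve in $|h|$ is integral, so every pure sheaf of vector $(0,h,j)$ is stable. For such a sheaf the tangent complex of $\mathbf N_\lambda$ is $\Ext^1_S(E,E)$ in degree zero. Thus $\mathbf N_\lambda$ is the smooth projective sixfold $J_j$. It follows from Theorem~\ref{thm:main} that $M_Q$ is a proper Deligne--Mumford stack, and that $\mathbf M_B$ is quasi-smooth of virtual dimension $6-3$. The map from the marked piece to $\mathbf M_B\times\mathbf M_Q$ is the derived base change of the diagonal of $J_j$. Composition of virtual pullbacks gives the diagonal formula, and taking degrees gives the last assertion.
\end{proof}

\section{Limits with decomposable boundary}\label{sec:sharp}
We glue two rank one sheaves along a locus whose limit avoids the joins. Away from that locus every pure limit remains a direct sum.

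\begin{lemma}\label{lem:line}
For general $f_4,f_5$ and $R=\CC[[t]]$ there is a family of lines $\ell\subset\bar\XX_R$ whose special fiber misses $o$.
\end{lemma}
\begin{proof}
Consider the quintic $wx_1^4=x_3x_1^2x_2^2+x_4x_2^4$ and the line $w=x_3=x_4=0$ on it. Containment in a quintic imposes six equations on the six-dimensional Grassmannian of lines. At this line their derivative is the map $H^0(\OO_{\PP^1}(1))^3\to H^0(\OO_{\PP^1}(5))$ given, up to signs, by $(x_1^4,x_1^2x_2^2,x_2^4)$. It is an isomorphism. So the incidence variety is \'etale over the space of quintics at this point. Consequently a general quintic of the form $wf_4(0,x)=f_5(0,x)$ contains a line which misses $o$ and at which the incidence variety is \'etale. Such a line lifts over $R$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:sharp}]
\emph{The supports.} Choose a section $q$ of $\XX_R$ through a point of $Q\setminus S$. It has coordinates $[1:c]$ with $c\in tR^4$. The substitution $x\mapsto x-cw$ preserves each model $P_s$ with $0\le s\le\ord t$. We may thus assume $q=o_R$. Let $\bar\ell\subset\PP^3_R$ be the projection of the line of Lemma~\ref{lem:line}. Its special fiber is not contained in $S$, since a general quartic surface contains no line.

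Write $r=r_1+r_2$ with $r_i>0$ to be specified. Let $u_i(x)$ be a general form of degree $r_i$ over $R$ vanishing on $\bar\ell$, and let $T_i\subset X_K$ be its zero locus. Both surfaces contain $\ell_K$ and $q_K$. They are distinct and geometrically integral, by the Lefschetz theorem if $r_i=1$ and by Bertini's theorem if $r_i\ge2$. The reductions of $u_1,u_2$ have finitely many common zeros on $S$.

For any $e_i$ and all sufficiently negative $\chi_i$ there is a rank one torsion-free sheaf $G_i$ on $T_i$ of charge $(r_i,e_i,\chi_i)$. To obtain it, start with $\OO_{T_i}(n)$ for $n\gg0$. Passing to the kernel of a surjection onto a line bundle on $\ell_K$ lowers the second entry of the charge by one. Passing to the kernel of a surjection onto a point of $\ell_K$ lowers only the third entry, by one.

\emph{The stable sheaf.} Suppose that $\gcd(r,e)=1$. Take $r_1=1$ and $e_i=\lceil r_ie/r\rceil$, so that $e_1+e_2=e+1$. For $n\gg0$ choose a map $G_1\oplus G_2\to\OO_{\ell_K}(n)$ which is nonzero on both summands, and let $F_K$ be its kernel. Its first two invariants are $(r,e)$. Its only proper nonzero saturated subsheaves are the two sheaves $F_K\cap G_i$, with invariants $(r_i,e_i-1)$. Since $e_i-1<r_ie/r$, it is slope stable. Further modifications at points of $\ell_K$ give every sufficiently negative $\chi$. In this case put $Y_K=\ell_K$.

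Suppose that $k=\gcd(r,e)>1$. Take $r_1=r/k$, $e_i=r_ie/r$ and $\chi_i=\lceil r_i\chi/r\rceil$. As $k\nmid\chi$, we have $\chi_1+\chi_2=\chi+1$. Let $F_K$ be the kernel of a map $G_1\oplus G_2\to\OO_{q_K}$ which is nonzero on both summands. It has charge $(r,e,\chi)$. The subsheaves $F_K\cap G_i$ have charge $(r_i,e_i,\chi_i-1)$, and $\chi_i-1<r_i\chi/r$. So $F_K$ is Gieseker stable. In this case put $Y_K=q_K$.

\emph{The limits.} Let $F$ be a flat extension with pure special fiber on an expansion $Z\subset P_\Sigma$. Let $Y$ and $\bar T_i$ be the closures of $Y_K$ and $T_i$ in $Z$. The special fiber of $Y$ lies in $B\setminus S$ in the first case, and in $Q\setminus S$ in the second. On $Z\setminus o_R$ the equation $u_i=0$ defines a Cartier divisor containing no component of the special fiber. This divisor is therefore $\bar T_i\setminus o_R$. In particular $\bar T_i$ meets every join.

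The curve $u_1=u_2=0$ in $\PP^3$ has no component in $S$. Its inverse images in $B$ and in the bubbles thus have dimension at most one. So has the intersection of $Q$ with the cone over it, because $Q\cap D_+=S$. Hence
\[
 \dim(\bar T_1\cap\bar T_2\cap Z_\kk)\le1 .
\]

On $X_K\setminus Y_K$ we have $F_K=G_1\oplus G_2$. By flatness the support of $F$ is $\bar T_1\cup\bar T_2$. The projector onto $G_1$ therefore extends as the identity off $\bar T_2$ and as zero off $\bar T_1$. By Lemma~\ref{lem:depth}(2) it extends to all of $Z\setminus Y$. So $F|_{Z\setminus Y}$ is a direct sum of two sheaves with supports $\bar T_i\setminus Y$. Both have nonzero restriction to each join, by Nakayama's lemma. This proves (1). In the second case every head is disjoint from $Y$, which proves (2).
\end{proof}

\begin{thebibliography}{99}
\bibitem{Chen} X.~Chen, \emph{Bubbling of rank two bundles over surfaces}, arXiv:2506.09614.
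\bibitem{CS} X.~Chen and S.~Sun, \emph{Algebraic tangent cones of reflexive sheaves}, Int. Math. Res. Not. (2020); arXiv:1808.02172.
\bibitem{DT} S.~K.~Donaldson and R.~P.~Thomas, \emph{Gauge theory in higher dimensions}, in: The Geometric Universe, Oxford Univ. Press, 1998, 31--47.
\bibitem{EG} D.~Edidin and W.~Graham, \emph{Equivariant intersection theory}, Invent. Math. \textbf{131} (1998), 595--634.
\bibitem{FT1} S.~Feyzbakhsh and R.~P.~Thomas, \emph{Curve counting and S-duality}, \'Epijournal G\'eom. Alg\'ebrique \textbf{7} (2023); arXiv:2007.03037.
\bibitem{FT2} S.~Feyzbakhsh and R.~P.~Thomas, \emph{Rank $r$ DT theory from rank $1$}, J. Amer. Math. Soc. \textbf{36} (2023), 795--826.
\bibitem{GL} D.~Gieseker and J.~Li, \emph{Irreducibility of moduli of rank-$2$ vector bundles on algebraic surfaces}, J. Differential Geom. \textbf{40} (1994), 23--104.
\bibitem{EGA} A.~Grothendieck, \emph{\'El\'ements de g\'eom\'etrie alg\'ebrique IV, seconde partie}, Publ. Math. IH\'ES \textbf{24} (1965).
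\bibitem{HL} D.~Huybrechts and M.~Lehn, \emph{The geometry of moduli spaces of sheaves}, second edition, Cambridge Univ. Press, 2010.
\bibitem{Kim} D.~Kim, \emph{On relative moduli spaces of two-dimensional sheaves on threefolds}, Ph.D. thesis, University of Maryland, 2025.
\bibitem{Kuhn} N.~Kuhn, \emph{Degeneration of sheaves on fibered surfaces}, Moduli \textbf{2} (2025), e21.
\bibitem{Langer} A.~Langer, \emph{Semistable sheaves in positive characteristic}, Ann. of Math. \textbf{159} (2004), 251--276.
\bibitem{LW} J.~Li and B.~Wu, \emph{Good degeneration of Quot-schemes and coherent systems}, Comm. Anal. Geom. \textbf{23} (2015), 841--921.
\bibitem{Man} C.~Manolache, \emph{Virtual pull-backs}, J. Algebraic Geom. \textbf{21} (2012), 201--245.
\bibitem{STV} T.~Sch\"urg, B.~To\"en and G.~Vezzosi, \emph{Derived algebraic geometry, determinants of perfect complexes, and applications to obstruction theories for maps and complexes}, J. Reine Angew. Math. \textbf{702} (2015), 1--40.
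\bibitem{Sh1} A.~Sheshmani, \emph{Surface sheaves on the quintic I. Expanded degenerations and virtual gluing}, arXiv:2611.26207.
\bibitem{Sh2} A.~Sheshmani, \emph{Surface sheaves on the quintic II. Donaldson--Thomas invariants and the M5-brane modified elliptic genus in string theory}, arXiv:2611.26217.
\bibitem{Thomas} R.~P.~Thomas, \emph{A holomorphic Casson invariant for Calabi--Yau $3$-folds, and bundles on K3 fibrations}, J. Differential Geom. \textbf{54} (2000), 367--438.
\end{thebibliography}
\end{document}
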